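# Non-negative Legendrian isotopies and stable cohomotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generating functions give necessary conditions for two Legendrian submanifolds of a 1-jet space, both isotopic to the zero section, to be joined by a non-negative isotopy. It is shown that, after the base is multiplied by a manifold of large dimension and a large Morse function is added, there is a condition that is both necessary and sufficient. It is the vanishing of one stable cohomotopy class on a sublevel set of the difference of two generating functions. This computes the order selectors of stabilized pairs, and shows that no invariant satisfying a Künneth inequality gives a stronger obstruction. Cohomotopy cannot be replaced by cohomology. Whether the stabilization can be omitted is left open.

**Keywords:** Contact topology, generating functions, Legendrian links, orderability, stable cohomotopy

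## 1 Introduction

The 1-jet space of a closed connected manifold $M$ is $J^1M=T^*M\times\mathbb R$, with contact form $\alpha=dz-p\,dq$. Let $O_c$ denote the 1-jet of the constant function $c$, and let $\mathcal L(M)$ be the set of Legendrian submanifolds that are Legendrian isotopic to $O_0$. The *Hamiltonian* of a Legendrian isotopy is the value of $\alpha$ on its velocity; it does not depend on the parametrization. An isotopy is *non-negative* if its Hamiltonian is. Write $\Lambda_0\preceq\Lambda_1$ if there is a non-negative isotopy from $\Lambda_0$ to $\Lambda_1$.

This relation goes back to Eliashberg and Polterovich [10]. It is a partial order on $\mathcal L(M)$, by work of Colin, Ferrand and Pushkar [7] and of Chernov and Nemirovski [6]. For 1-jets of functions it is the pointwise order. This paper concerns the problem of deciding when $\Lambda_0\preceq\Lambda_1$ for a general pair. In quantitative form, the problem is to compute the *order selectors* of Allais and Arlove [1] and Nakamura [12],

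$$\ell_-(\Lambda_1,\Lambda_0)=\sup\{c:\Lambda_0+c\preceq\Lambda_1\},\qquad \ell_+(\Lambda_1,\Lambda_0)=\inf\{c:\Lambda_1\preceq\Lambda_0+c\},$$

where $\Lambda+c$ is the translate of $\Lambda$ in the $z$-direction.

The known general results go in one direction. Viterbo's cohomological invariants [18] are monotone along non-negative isotopies [3, 6, 7], and so they obstruct such isotopies. The same implication for contactomorphisms is discussed by Sandon [14]. Non-negative isotopies are plentiful for loose Legendrians [11], but there the relation is not an order. On $\mathcal L(M)$, to my knowledge, the selectors have been computed only for special pairs, such as 1-jets of functions and $C^1$-close Legendrians [2, 12].

Here the problem is solved after stabilization. For $\Lambda\subset J^1M$ and a function $g$ on a closed connected manifold $V$, put

$$\Lambda\oplus g=\{(q,v,\,p,dg(v),\,z+g(v)):(q,p,z)\in\Lambda,\ v\in V\}\subset J^1(M\times V).$$

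Near a non-degenerate minimum of $g$, this is the operation of adding a positive quadratic form in new base variables.

Given generating functions $F_0,F_1$ for $\Lambda_0,\Lambda_1$, chosen as in Section 2, their *difference function* is

$$\Delta(q,w_1,w_0)=F_1(q,w_1)-F_0(q,w_0).$$

Section 2 also defines a critical value $s(\Delta)$. It is the level at which the Thom class, taken in stable cohomotopy, becomes non-zero on the sublevel sets of $\Delta$.

**Theorem 1.1** (See Theorem 6.1) *For disjoint $\Lambda_0,\Lambda_1\in\mathcal L(M)$, the following are equivalent.*

1. *$s(\Delta)>0$.*
2. *$\Lambda_0\oplus0\preceq\Lambda_1\oplus g$ for some $V$ and some $g:V\to\mathbb R$ with $\min g=0$.*
3. *For every $V$ of sufficiently large dimension and every Morse function $g$ on $V$ with $\min g=0$, one has $\Lambda_0\oplus0\preceq\Lambda_1\oplus Cg$ for all large $C$.*

The main content is that (1) implies (3): the vanishing of an algebraic obstruction produces a non-negative isotopy through *embedded* Legendrians. The selectors of stabilized pairs can then be read off.

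**Theorem 1.2** (See Theorem 6.2) *Suppose $\Delta$ has finitely many critical values. If $\dim V$ is large, $g$ is a Morse function on $V$, and $C$ is large, then*

$$\ell_-(\Lambda_1\oplus Cg,\Lambda_0\oplus0)=s(\Delta)+C\min g,\qquad \ell_+(\Lambda_1\oplus Cg,\Lambda_0\oplus0)=-s(-\Delta)+C\max g.$$

It follows that no obstruction compatible with products is stronger than $s(\Delta)$; see Corollary 6.3. The use of cohomotopy is essential.

**Theorem 1.3** (See Theorem 6.4) *If $\dim M\ge7$, then for every $T$ there is $\Lambda\in\mathcal L(M)$ whose Viterbo invariants, over every coefficient ring, are all positive, although $O_{-T}\not\preceq\Lambda\oplus g$ whenever $\min g=0$.*

**Remark/Question 1.4** Theorem 1.1 does not decide the order on $\mathcal L(M)$ itself. There it gives only $\ell_-(\Lambda_1,\Lambda_0)\le s(\Delta)$. *Is this an equality?* The proof uses both the size of $\dim V$ and the size of $C$. *Does $s(\Delta)>0$ at least imply $\Lambda_0\oplus0\preceq\Lambda_1\oplus0$ when $\dim V$ is large?*

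The proof has three parts. First, a null-homotopy of the Thom class is turned into an increasing family of functions. Such a family generates only immersed Legendrians, so its fiber variables are next coupled linearly to $V$, which makes these Legendrians embedded. Last, the coupling is removed by an isotopy that is stationary near the minima of $g$, and whose cost is absorbed by $Cg$.

Several ingredients come from earlier work. The stable homotopy type of a generating function is studied in [8, 9, 15]. The idea of separating the sheets of a generating function by coupling it to a new factor of the base is not mine; I know it from the counterexample to the nearby Lagrangian conjecture [13]. The passage from one Legendrian to a link uses the fact that $0$ is never a critical value of the difference function of a link, as in Bhupal [3] and Traynor [17].

## 2 Generating Function Theory

All base manifolds are closed and connected, and a point is allowed.

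A smooth function $F:M\times\mathbb R^k\to\mathbb R$ is *quadratic at infinity* if $\partial_w(F-Q)$ is bounded, where

$$Q(w)=|w_+|^2-|w_-|^2,\qquad w=(w_+,w_-)\in\mathbb R^{k-m}\times\mathbb R^m.$$

A *family* $F_t$, $t\in[0,1]$, of such functions is required to be smooth, to have a fixed $Q$, and to have $\partial_w(F_t-Q)$ and $\partial_tF_t$ uniformly bounded. A *stabilization* of $F$ is its sum with a quadratic form of the same type in new fiber variables.

Points where $\partial_wF=0$ are *fiber critical*. If $0$ is a regular value of $\partial_wF$, then $(q,w)\mapsto(q,\partial_qF,F)$ is a Legendrian immersion of the fiber critical set. Say that $F$ *generates* $\Lambda$ if this map is an embedding with image $\Lambda$. In that case $c$ is a critical value of $F$ exactly when $\Lambda$ meets $O_c$. If a family $F_t$ generates an isotopy, the Hamiltonian is $\partial_tF_t$, evaluated at the fiber critical points.

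The following theorem is due to Chaperon [4] and Chekanov [5]; see also [9].

**Lifting Theorem 2.1** *Let $\Lambda_t$ be a Legendrian isotopy, and let $F$ be quadratic at infinity and generate $\Lambda_0$. Then there is a family $F_t$ generating $\Lambda_t$ in which $F_0$ is a stabilization of $F$.*

A *generating path* for $\Lambda$ is a family $F_t$ with $F_0=Q$ that generates an isotopy from $O_0$ to $\Lambda$. By Theorem 2.1, every $\Lambda\in\mathcal L(M)$ has one. Difference functions will always be formed from the endpoints of generating paths.

**Definition 2.2** A *test map* for $F$ is a continuous map $\varphi:M\times\mathbb R^k\to\mathbb R^m$ such that $\varphi-w_-$ is bounded. Put

$$a(F)=\sup_\varphi\ \min_{\varphi^{-1}(0)}F,\qquad s(F)=\sup_{j\ge0}\ a\big(F-|y|^2\big),\quad y\in\mathbb R^j.$$

By Brouwer's theorem, $\varphi^{-1}(0)$ meets $\{w_+=0\}$. Since $w_-$ is bounded on $\varphi^{-1}(0)$, the restriction of $F$ to this set is proper and bounded below. So the minimum exists, and $a(F)$ is finite.

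The inequality $a(F)>c$ says that the map $w_-/|w_-|$, defined near infinity in $\{F\le c\}$, extends to a map from all of $\{F\le c\}$ to $S^{m-1}$. Subtracting $|y|^2$ suspends this extension problem. This explains the description of $s$ by stable cohomotopy, but only Definition 2.2 will be used.

**Lemma 2.3** *Let $F$ be quadratic at infinity.*

1. *$s(F)$ is a critical value of $F$.*
2. *$s$ is unchanged by stabilization.*
3. *$s(F+c)=s(F)+c$, and $s(F_t)$ is continuous in any family.*
4. *For $g:V\to\mathbb R$, the function $F+g$ on $(M\times V)\times\mathbb R^k$ satisfies $s(F+g)\le s(F)+\min g$.*
5. *If $\partial_tF_t\ge0$ at every critical point of every member of a family, then $s(F_0)\le s(F_1)$.*

**Proof** Let $\theta$ be the time-one map of a bounded time-dependent vector field. If $\varphi$ is a test map, then so is $\varphi\circ\theta^{-1}$, and its zero set is $\theta(\varphi^{-1}(0))$.

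(1) Since $|\partial_wF|\to\infty$ at infinity, the critical set of $F$ is compact. If $a=a(F)$ were a regular value, then $|\nabla F|$ would be bounded below on $F^{-1}[a-2\epsilon,a+2\epsilon]$ for some $\epsilon>0$. The flow of a bounded multiple of $\nabla F/|\nabla F|$ would then carry $\{F\ge a-\epsilon\}$ into $\{F\ge a+\epsilon\}$. This contradicts the definition of $a$. The functions $F-|y|^2$ all have the same compact set of critical values as $F$, so this set contains $s(F)$.

(2) A test map for $F$ is also one for $F+|x|^2$, and a test map for $F+|x|^2$ restricts on $\{x=0\}$ to one for $F$. Thus $a(F+|x|^2)=a(F)$. The test maps $(\varphi,y)$ show that $a(F-|y|^2)\ge a(F)$. Together these give the claim.

(3) The definition gives $s(F+c)=s(F)+c$ and $|s(F_t)-s(F_{t'})|\le\sup|F_t-F_{t'}|$.

(4) Restrict test maps to the slice over a minimum point of $g$.

(5) Fix $\delta>0$. There is a bounded vector field $Y_t$ with $\partial_tF_t+dF_t(Y_t)>-\delta$ everywhere. Indeed, near critical points take $Y_t=0$, elsewhere take a large multiple of $\nabla F_t/|\nabla F_t|^2$, and patch by a partition of unity. The field can be kept bounded because $\partial_tF_t$ is bounded and $|\nabla F_t|\to\infty$. Its flow satisfies $F_1\circ\theta\ge F_0-\delta$, so $a(F_1)\ge a(F_0)-\delta$. The same argument applies to $F_t-|y|^2$. ∎

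The next statement is the monotonicity argument of [3, 6, 7], applied to $s$.

**Proposition 2.4** *Let $F$ be quadratic at infinity and generate $\Lambda$. If $O_c\preceq\Lambda\oplus g$ and $\min g=0$, then $c\le s(F)$.*

**Proof** The function $F+g$ generates $\Lambda\oplus g$. Lift the reversed isotopy, from $\Lambda\oplus g$ to $O_c$, to a family $S_t$ starting at a stabilization of $F+g$. Then $\partial_tS_t\le0$ at all critical points, and the only critical value of $S_1$ is $c$. By Lemma 2.3,

$$c=s(S_1)\le s(S_0)=s(F+g)\le s(F).\qquad∎$$

## 3 Tools for Non-negative Isotopies

The relation $\preceq$ is preserved by every contactomorphism that preserves the coorientation. In particular, for a function $u$ on the base $X$, it is preserved by the operation

$$L\mapsto L+u=\{(x,\,p+du(x),\,z+u(x)):(x,p,z)\in L\}.$$

**Lemma 3.1** *If the Hamiltonian $H_t$ of an isotopy $L_t\subset J^1X$ is at least $-u(x)$ at all points over $x$, then $L_0\preceq L_1+u$.*

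**Proof** The isotopy $L_t+tu$ has Hamiltonian $H_t+u$. ∎

**Lemma 3.2** *If $L\in\mathcal L(X)$ is disjoint from $O_b$ for every $b\le c$, then $O_c\preceq L$.*

**Proof** Lemma 3.1, applied to any isotopy from $O_c$ to $L$, gives $O_c\preceq L+T$ for some constant $T\ge0$. By hypothesis, $O_c\sqcup(L+t)$, $t\in[0,T]$, is an isotopy of Legendrian links. By the isotopy extension theorem, some contactomorphism isotopic to the identity takes $O_c$ to $O_c$ and $L+T$ to $L$. ∎

Let $\Phi$ be a compactly supported contactomorphism of $J^1M$ with $\Phi^*\alpha=e^h\alpha$. It lifts to a contactomorphism of $J^1(M\times V)=J^1M\times T^*V$,

$$\widehat\Phi(\zeta,v,p_v)=\big(\Phi(\zeta),\,v,\,e^{h(\zeta)}p_v\big).\tag{3.3}$$

The lift has conformal factor $e^h$, preserves the coordinate $v$, and takes $\Lambda\oplus0$ to $\Phi(\Lambda)\oplus0$.

**Lemma 3.4** *If $g\ge0$ and $C\ge\max e^h$, then $\widehat\Phi(\Lambda\oplus g)\preceq\Phi(\Lambda)\oplus Cg$.*

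**Proof** The isotopy $\widehat\Phi(\Lambda\oplus(1-t)g)$ ends at $\Phi(\Lambda)\oplus0$, and its Hamiltonian is $-e^hg\ge-Cg$. Apply Lemma 3.1. ∎

## 4 Coupled Legendrians

Let $E$ be a Euclidean space. A function $G:M\times E\to\mathbb R$ is *standard* if it agrees with some non-degenerate quadratic form in $W\in E$ on a region $|W|\ge R$. A *standard family* is a smooth compact family of such functions with a common $R$; the quadratic form may vary. A *gradient bound* for the family is a number $B$ with $|\partial_WG|<B$ on $\{|W|\le R\}$ for every member $G$.

Given a smooth map $\iota:V\to E$, define

$$G^\iota(q,v,W)=G(q,W)+\langle\iota(v),W\rangle$$

on $(M\times V)\times E$. The function $G$ itself is not assumed to generate anything.

**Coupling Lemma 4.1** *Let $G$ be standard, with gradient bound $B$. Suppose that each $v\in V$ satisfies at least one of the following:*

1. *$d\iota(v)$ is surjective;*
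2. *$|\iota(v)|\ge B$;*
3. *$G+\langle\iota(v),\cdot\,\rangle$ generates an embedded Legendrian in $J^1M$.*

*Then $G^\iota$ generates an embedded closed Legendrian $L(G,\iota)\subset J^1(M\times V)$. A standard family, together with a smooth family of maps $\iota$ satisfying these hypotheses, gives a Legendrian isotopy.*

**Proof** The fiber critical set is given by $\partial_WG(q,W)+\iota(v)=0$, and it is compact. It must be checked that this equation is regular, and that two solutions $(q,v,W)$ and $(q,v,W')$ with the same image coincide.

In case (1), the derivative of the equation in $v$ is surjective. The $v$-component of the covector is $d\iota(v)^{T}W$, and this determines $W$.

In case (2), every solution has $|W|>R$. There $G$ is a non-degenerate quadratic form, so the solution over $(q,v)$ is unique and non-degenerate.

In case (3), the derivative in $(q,W)$ is surjective, and $W$ is determined by the coordinates $(q,p_q,z)$ of the image.

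In a family, the fiber critical sets form a compact manifold that submerses onto the parameter space, and so they give an isotopy. ∎

**Lemma 4.2** *Let $Z\subset V$ be finite, let $\dim V\ge\dim E$, and let $B>0$. There is a map $\iota:V\to E$ that vanishes on $Z$ and is a submersion at every point where $|\iota|\le B$.*

**Proof** Choose a map that vanishes on $Z$ and is a submersion near $Z$. Perturb it away from $Z$ so that $0$ is a regular value. Since $V$ is compact, all values near $0$ are then regular. Multiply the map by a large constant. ∎

**Remark 4.3** Let $Q$ be the quadratic form of a standard function $G$. Let $\iota$ be as in Lemma 4.2, where $B$ is a gradient bound for the family $Q+t(G-Q)$, $t\in[0,1]$. Then $L(G,\iota)$ is isotopic to $L(Q,\iota)$, which is the 1-jet of a function. Hence $L(G,\iota)\in\mathcal L(M\times V)$.

## 5 Existence of Non-negative Isotopies

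The first step converts a test map into an increasing family of functions.

**Proposition 5.1** *Let $F_t$ be a generating path that generates the isotopy $\Lambda_t$, and suppose $a(F_1)>b$. Then there are a Euclidean space $E$ and standard families $\widehat F_t$ and $G_t$ on $M\times E$, $t\in[0,1]$, such that:*

1. *$\widehat F_t$ generates $\Lambda_t$, and $\widehat F_0$ is a quadratic form;*
2. *$G_1=\widehat F_1$, and $\partial_tG_t\ge0$ everywhere;*
3. *$G_0=b$ at every fiber critical point of $G_0$.*

**Proof** Write $F=F_1$. Choose a test map $\varphi=w_-+\psi$ with $F>b$ on $\varphi^{-1}(0)$.

It may be assumed that $\psi$ is smooth and compactly supported. Indeed, cutting off $\psi$ at a large radius creates new zeros only where $w_-$ is bounded and $w_+$ is large, and there $F>b$. After this, a small smoothing creates no zero in the closed set $\{F\le b\}$.

For all $\lambda\ge2$, the function $F+\lambda|\varphi|^2$ is at least $b+\frac12|w|^2$ outside one fixed compact set. On that compact set it exceeds $b$ once $\lambda$ is large. So there are $\lambda\ge2$ and $0<\delta\le\frac12$ with

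$$F+\lambda|\varphi|^2\ \ge\ b+\delta|w|^2\quad\text{everywhere.}\tag{5.1.1}$$

Let $E=\mathbb R^k\times\mathbb R^m$, with points $W=(w,x)$, and put

$$\widetilde F_t=F_t+2\lambda|x|^2,\qquad \widetilde Q=Q+2\lambda|x|^2,$$

$$G=b+\delta|w|^2-2\lambda|x-\varphi|^2,\qquad Q_G=\delta|w|^2-2\lambda|x-w_-|^2.$$

Since $2|x|^2+2|x-\varphi|^2\ge|\varphi|^2$, inequality (5.1.1) gives $G\le\widetilde F_1$. In the same way,

$$\widetilde Q-Q_G\ \ge\ Q+\lambda|w_-|^2-\delta|w|^2\ \ge\ 0.$$

The form $Q_G$ is positive definite on $\{x=w_-\}$, and $\widetilde Q$ is negative definite on the complementary subspace $\{w_+=0,\ x=0\}$. As $Q_G\le\widetilde Q$, every convex combination of the two forms has both properties, and so is non-degenerate.

The fiber critical points of $G$ are given by $x=\varphi$ and $w=0$. At these points $G=b$.

It remains to make the functions standard. Let $\chi=\chi_0(|W|/\rho)$, where $\chi_0$ takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Put

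$$\widehat F_t=\chi\widetilde F_t+(1-\chi)\widetilde Q,\qquad G_0=\chi G+(1-\chi)Q_G,\qquad G_t=(1-t)G_0+t\widehat F_1.$$

These are standard families, $\widehat F_0=\widetilde Q$, and $G_0\le\widehat F_1$. Thus it suffices to show that, for large $\rho$, neither $\widehat F_t$ nor $G_0$ has a fiber critical point with $|W|\ge\rho$.

For $\widehat F_t$ this holds because $\partial_W(\widehat F_t-\widetilde Q)$ is bounded independently of $\rho$ and $t$. For $G_0$, note that

$$G-Q_G=b+4\lambda\langle x-w_-,\psi\rangle-2\lambda|\psi|^2.$$

Off the support of $\psi$, the derivative $\partial_W(G_0-Q_G)$ is bounded independently of $\rho$. On the support of $\psi$, the variable $w$ is bounded and $\partial_x(G_0-Q_G)$ is bounded independently of $\rho$. There $\partial_xQ_G=-4\lambda(x-w_-)$ is large when $|W|\ge\rho$. In both cases there is no fiber critical point. ∎

**Theorem 5.2** *Let $F$ be the endpoint of a generating path for $\Lambda\in\mathcal L(M)$, and let $c<s(F)$. There is an integer $N$ with the following property. If $\dim V\ge N$ and $g:V\to[0,\infty)$ is smooth with a finite, non-empty zero set, then*

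$$O_c\preceq\Lambda\oplus Cg\quad\text{for all large }C.$$

**Proof** Choose $\epsilon>0$ and $b$ with $c+\epsilon<b<s(F)$. After subtracting $|y|^2$ from the whole generating path, it may be assumed that $a(F)>b$. Let $\widehat F_t$ and $G_t$ be given by Proposition 5.1, with common radius $R$, and put $N=\dim E$.

Let $B$ be a gradient bound for these two families and for the family attached to $G_0$ in Remark 4.3. Let $\iota$ be given by Lemma 4.2, with $Z=g^{-1}(0)$. The isotopy is assembled in four steps.

*Step 1: $O_{c+\epsilon}\preceq L(G_0,\iota)+\kappa g$ for large $\kappa$.*

By Remark 4.3 and Lemma 3.2, it is enough to show that $G_0^\iota+\kappa g$ has no critical value $\le c+\epsilon$ when $\kappa$ is large. Suppose that such critical points $(q_n,v_n,W_n)$ exist for a sequence $\kappa_n\to\infty$. They lie in the compact fiber critical set of $G_0^\iota$, so it may be assumed that they converge to a point $(q,v,W)$.

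The numbers $\kappa_ng(v_n)$ are bounded, so $g(v)=0$, and hence $\iota(v)=0$. Therefore $(q,W)$ is a fiber critical point of $G_0$. Since $g\ge0$, its value is at most $c+\epsilon<b$. This contradicts Proposition 5.1(3).

*Step 2: $L(G_0,\iota)\preceq L(\widehat F_1,\iota)$.*

By Lemma 4.1, $L(G_t,\iota)$ is a Legendrian isotopy. Its Hamiltonian is $\partial_tG_t\ge0$.

*Step 3: the coupling is switched off near $Z$, at a cost of $\epsilon$.*

Each $\widehat F_t$ generates an embedded Legendrian, and this property is open. By compactness, there is $\eta>0$ such that, for all $t$ and all $e\in E$ with $|e|\le\eta$, the function $\widehat F_t+\langle e,\cdot\,\rangle$ generates an embedded Legendrian and has all its fiber critical points in $\{|W|\le R\}$. Take $\eta\le\epsilon/R$.

Let $\beta:V\to[0,1]$ be supported in $\{|\iota|<\eta\}$ and equal to $1$ on an open neighborhood $U$ of $Z$. Put $\iota_r=(1-r\beta)\iota$ for $r\in[0,1]$. Points of the support of $\beta$ satisfy condition (3) of Lemma 4.1. Near every other point $\iota_r=\iota$, so condition (1) or (2) holds. Hence $L(\widehat F_t,\iota_r)$ is a two-parameter family of embedded Legendrians.

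The Hamiltonian of $r\mapsto L(\widehat F_1,\iota_r)$ is $-\beta\langle\iota,W\rangle\ge-\eta R\ge-\epsilon$. By Lemma 3.1,

$$L(\widehat F_1,\iota)\preceq L(\widehat F_1,\iota_1)+\epsilon.$$

*Step 4: $L(\widehat F_1,\iota_1)\preceq\Lambda\oplus C_1g$ for some $C_1$.*

Write $L_t=L(\widehat F_t,\iota_1)$. Since $\iota_1$ vanishes on $U$, the part of $L_t$ over $U$ coincides with the part of $\Lambda_t\oplus0$ over $U$. Since $\widehat F_0$ is a quadratic form, $L_0=O_0+u$ for a function $u$ on $V$ that vanishes on $U$.

Choose a compactly supported contact isotopy $\Phi_t$ of $J^1M$ with $\Phi_0=\mathrm{id}$ and $\Phi_t(O_0)=\Lambda_t$, and lift it by (3.3). Consider the two isotopies

$$\widehat\Phi_1\widehat\Phi_t^{-1}(L_t)\qquad\text{and}\qquad\widehat\Phi_1(O_0+tu),$$

each run from $t=1$ to $t=0$. The first goes from $L_1$ to $\widehat\Phi_1(L_0)$. The second goes from $\widehat\Phi_1(L_0)$ to $\Lambda\oplus0$.

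The lifts preserve $v$. So, at every time, both isotopies coincide over $U$ with $\Lambda\oplus0$, and their Hamiltonians vanish over $U$. The Hamiltonians are bounded, and $g$ has a positive lower bound outside $U$. Hence the Hamiltonian of the concatenation is at least $-C_1g$ for some $C_1$. Lemma 3.1 proves the claim.

Now add $\kappa g$ to the relations of Steps 2, 3 and 4, and combine them with Step 1. This gives

$$O_{c+\epsilon}\preceq\big(\Lambda\oplus(\kappa+C_1)g\big)+\epsilon.$$

Subtracting $\epsilon$ proves the theorem for $C=\kappa+C_1$. It holds for all larger $C$ because $g\ge0$. ∎

## 6 Applications

Theorem 5.2 compares one Legendrian with the zero section. The difference function extends it to arbitrary links. Critical points of $\Delta$ with value $c$ correspond to points of $\Lambda_1\cap(\Lambda_0+c)$.

**Theorem 6.1** *Let $\Lambda_0,\Lambda_1\in\mathcal L(M)$ be disjoint, with difference function $\Delta$. The following are equivalent.*

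1. *$s(\Delta)>0$.*
2. *$\Lambda_0\oplus0\preceq\Lambda_1\oplus g$ for some $V$ and some $g$ with $\min g=0$.*
3. *There is $N$ such that, if $\dim V\ge N$ and $g$ is a Morse function on $V$ with $\min g=0$, then $\Lambda_0\oplus0\preceq\Lambda_1\oplus Cg$ for all large $C$.*

**Proof** Let $F_{0,t}$ be the generating path of $\Lambda_0$. Choose a compactly supported contact isotopy $\Phi_t$, starting at the identity, such that $F_{0,t}$ generates $\Phi_t(O_0)$. Put $\Lambda'=\Phi_1^{-1}(\Lambda_1)$.

Apply Theorem 2.1 to the isotopy $\Phi_t(\Lambda')$, backwards from $t=1$. This gives a family $F'_t$ in which $F'_1$ is a stabilization of the chosen generating function of $\Lambda_1$. By concatenation, $F'_0$ is the endpoint of a generating path for $\Lambda'$.

Consider $\Delta_t=F'_t-F_{0,t}$. The Legendrians $\Phi_t(\Lambda')$ and $\Phi_t(O_0)$ are disjoint, so $0$ is never a critical value of $\Delta_t$. By Lemma 2.3, $s(\Delta_t)$ is continuous and never vanishes. Moreover, $\Delta_1$ is a stabilization of $\Delta$, and $\Delta_0$ is a stabilization of $F'_0$. Hence $s(\Delta)$ and $s(F'_0)$ are non-zero and have the same sign.

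Assume (1). Then $s(F'_0)>0$, and Theorem 5.2 gives $O_0\preceq\Lambda'\oplus Cg$ for large $\dim V$ and $C$. Apply $\widehat\Phi_1$ and Lemma 3.4 to obtain (3).

Clearly (3) implies (2).

Assume (2). Applying $\widehat\Phi_1^{-1}$ and Lemma 3.4 gives $O_0\preceq\Lambda'\oplus Cg$ for some $C>0$. By Proposition 2.4, $s(F'_0)\ge0$, and so $s(\Delta)>0$. ∎

**Theorem 6.2** *For any $\Lambda_0,\Lambda_1\in\mathcal L(M)$,*

$$s(\Delta)=\sup\{\ell_-(\Lambda_1\oplus g,\Lambda_0\oplus0)\ :\ g:V\to\mathbb R,\ \min g=0\},\tag{6.2.1}$$

*where $V$ ranges over all closed connected manifolds. In particular, $s(\Delta)$ does not depend on the generating paths.*

*If $\Delta$ has finitely many critical values, then for all $V$ of large dimension, all Morse functions $g$ on $V$, and all large $C$,*

$$\ell_-(\Lambda_1\oplus Cg,\Lambda_0\oplus0)=s(\Delta)+C\min g,\qquad \ell_+(\Lambda_1\oplus Cg,\Lambda_0\oplus0)=-s(-\Delta)+C\max g.$$

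**Proof** If $c$ is a regular value of $\Delta$, then $\Lambda_0+c$ and $\Lambda_1$ are disjoint, with difference function $\Delta-c$. Regular values are dense, so (6.2.1) follows from Theorem 6.1.

For the second statement, normalize $\min g=0$. Choose $c<s(\Delta)$ so that $[c,s(\Delta))$ contains no critical value of $\Delta$. For large $\dim V$ and $C$, Theorem 6.1 and (6.2.1) place the selector $\ell_-$ in $[c,s(\Delta)]$.

By [1, Theorem 1.1], on an orderable isotopy class the number $\ell=\ell_-(L_1,L_0)$ satisfies $L_1\cap(L_0+\ell)\ne\emptyset$. So here $\ell_-$ is a critical value of $\Delta+Cg$. For large $C$, the only such value in $[c,s(\Delta)]$ is $s(\Delta)$. This proves the first formula.

The second follows from the first, since

$$\ell_+(\Lambda_1\oplus Cg,\Lambda_0\oplus0)=-\ell_-\big(\Lambda_0\oplus(-Cg),\Lambda_1\oplus0\big).\qquad∎$$

**Corollary 6.3** *Suppose that a number $\sigma(\Lambda_1,\Lambda_0)$ is assigned to every pair in $\mathcal L(M)$, for every $M$, so that:*

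1. *$\Lambda_0+c\preceq\Lambda_1$ implies $c\le\sigma(\Lambda_1,\Lambda_0)$;*
2. *$\sigma(\Lambda_1\oplus g,\Lambda_0\oplus0)\le\sigma(\Lambda_1,\Lambda_0)+\min g$.*

*Then $s(\Delta)\le\sigma(\Lambda_1,\Lambda_0)$. The invariant $s(\Delta)$ itself satisfies (1) and (2).*

**Proof** Property (1) says that $\ell_-\le\sigma$, so the inequality follows from (2) and (6.2.1). For $s(\Delta)$, property (1) is the case of (6.2.1) in which $V$ is a point, and property (2) is Lemma 2.3(4). ∎

Lastly, $s$ is compared with the cohomological invariants. Let $S$ be quadratic at infinity and generate $\Lambda\in\mathcal L(M)$. Write $S^c=\{S\le c\}$, and let $D$ be large. The Thom class

$$\theta\in H^m(M\times\mathbb R^k,S^{-D})$$

is the pullback, by $w_-$, of the generator of $H^m(\mathbb R^m,\mathbb R^m\setminus0)$. For $0\ne u\in H^*(M)$, the *Viterbo invariant* $c(u,\Lambda)$ is the infimum of the levels $c$ at which $u\cup\theta$ restricts to a non-zero class on $(S^c,S^{-D})$. By the uniqueness theorem of Viterbo and Théret [16, 18], in its Legendrian form (see [14]), it does not depend on $S$.

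**Theorem 6.4** *Let $T>0$. If $\dim M\ge7$, there is $\Lambda\in\mathcal L(M)$ such that:*

1. *$c(u,\Lambda)>0$ for every coefficient ring and every class $u\neq0$;*
2. *$O_{-T}\not\preceq\Lambda\oplus g$ whenever $\min g=0$.*

*If $\dim M\ge4$ and a prime $p$ is given, the same holds with (1) restricted to coefficients in $\mathbb Z/p$.*

**Proof** For the first statement, let $h:\mathbb R^4\to\mathbb R^3$ be the quadratic Hopf map. For the second, let $h:\mathbb C\to\mathbb C$ be $\zeta\mapsto\zeta^p$. In both cases, $h:\mathbb R^j\to\mathbb R^m$ satisfies $|h(\zeta)|=|\zeta|^d$ for some $d\ge2$, no suspension of $h|_{S^{j-1}}$ is null-homotopic, and $\dim M\ge j+m$.

On $E=\mathbb R^j\times\mathbb R^m$, with points $W=(w_+,w_-)$, let $Q=|w_+|^2-|w_-|^2$. Put

$$\Gamma=\{w_-=h(w_+)\},\qquad P=\{|w_--h(w_+)|<3^{-d}\},$$

$$P'=P\cap\{|w_+|>\tfrac13\},\qquad A=\{Q-\tfrac12|W|^2<-1\}.$$

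The coordinate $w_-$ does not vanish on $A\cup P'$. On $P\setminus P'$ one has $|w_-|<\frac29$, while on $A$ one has $\frac32|w_-|^2>1$. Hence $A\cap P\subset P'$.

Since $Q\to-\infty$ along $\Gamma$, there is a function $f$, compactly supported in $P$, such that $G=Q+f$ satisfies $G\le-T-4$ on $\Gamma$.

Apply Section 4 with a point as the original base and with $M$ in the role of $V$. Let $k:M\to[0,\infty)$ vanish only at a point $q_0$, and choose $\iota:M\to E$ as in Remark 4.3, with $\iota(q_0)=0$. Take $\kappa$ so large that $\kappa k\ge\frac12|\iota|^2-1$. The function

$$S(q,W)=G(W)+\langle\iota(q),W\rangle+\kappa k(q)$$

generates a Legendrian $L\in\mathcal L(M)$. Put $\Lambda=L+3$.

*The cohomological invariants.* The choice of $\kappa$ gives $S\ge G-\frac12|W|^2-1$. So $S^c\subset M\times(A\cup P)$ for $c<-2$, and $S^{-D}\subset M\times A$ for large $D$. The restriction of $\theta$ to $(S^c,S^{-D})$ is therefore pulled back from

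$$H^m(A\cup P,A\cup P')\cong H^m(P,P')\cong H^m(D^j,S^{j-1}).$$

The first isomorphism is excision, and the second comes from retracting $P$ onto $\Gamma$. In the last group, the class in question is the pullback of the generator by $h$.

For the Hopf map, the last group is zero. For $\zeta^p$, the class is $p$ times a generator, and it vanishes mod $p$. Thus $\theta$, and with it every $u\cup\theta$, vanishes below level $-2$. It follows that $c(u,\Lambda)\ge1$.

*The cohomotopy invariant.* Let $\varphi$ be a test map for $S-|y|^2$, where $y\in\mathbb R^i$. Restrict it to

$$\{q_0\}\times\Gamma\times\mathbb R^i\cong\mathbb R^j\times\mathbb R^i.$$

The restriction differs from $(h(w_+),y)$ by a bounded map. On a large sphere it is therefore homotopic, as a map to $\mathbb R^{m+i}\setminus0$, to the $i$-fold suspension of $h|_{S^{j-1}}$. This map is not null-homotopic, so the restriction has a zero.

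At that zero, $S-|y|^2\le-T-4$. Hence $s(S+3)\le-T-1$, and (2) follows from Proposition 2.4. ∎

## References

[1] S Allais, P-A Arlove, *Spectral selectors and contact orderability*, arXiv:2309.10578

[2] S Allais, P-A Arlove, *$C^1$-local flatness and geodesics of the Legendrian spectral distance*, arXiv:2403.10679

[3] M Bhupal, *A partial order on the group of contactomorphisms of $\mathbb R^{2n+1}$ via generating functions*, Turkish J. Math. 25 (2001) 125–135

[4] M Chaperon, *On generating families*, from: "The Floer Memorial Volume", Progr. Math. 133, Birkhäuser (1995) 283–296

[5] Yu V Chekanov, *Critical points of quasi-functions and generating families of Legendrian manifolds*, Funct. Anal. Appl. 30 (1996) 118–128

[6] V Chernov, S Nemirovski, *Legendrian links, causality, and the Low conjecture*, Geom. Funct. Anal. 19 (2010) 1320–1333

[7] V Colin, E Ferrand, P Pushkar, *Positive isotopies of Legendrian submanifolds and applications*, Int. Math. Res. Not. (2017) 6231–6254

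[8] S Courte, V Shende, *A topological classification of generating functions*, arXiv:2606.00687

[9] Y Eliashberg, M Gromov, *Lagrangian intersection theory: finite-dimensional approach*, Amer. Math. Soc. Transl. Ser. 2, 186 (1998) 27–118

[10] Y Eliashberg, L Polterovich, *Partially ordered groups and geometry of contact transformations*, Geom. Funct. Anal. 10 (2000) 1448–1476

[11] G Liu, *On positive loops of loose Legendrian embeddings*, J. Symplectic Geom. 18 (2020)

[12] L Nakamura, *A new metric on the contactomorphism group of orderable contact manifolds*, arXiv:2307.10905

[13] OpenAI, *A counterexample to the nearby Lagrangian conjecture*, preprint (2026), github.com/openai/math

[14] S Sandon, *An integer valued bi-invariant metric on the group of contactomorphisms of $\mathbb R^{2n}\times S^1$*, arXiv:0910.5632

[15] H L Tanaka, L Traynor, *A stable homotopy invariant for Legendrians with generating families*, preprint (2024)

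[16] D Théret, *A complete proof of Viterbo's uniqueness theorem on generating functions*, Topology Appl. 96 (1999) 249–266

[17] L Traynor, *Generating function polynomials for legendrian links*, Geom. Topol. 5 (2001) 719–760

[18] C Viterbo, *Symplectic topology as the geometry of generating functions*, Math. Ann. 292 (1992) 685–710
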